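\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bi}{\mathbf i}
\newcommand{\ii}{\mathrm i}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the asymptotic freeness of matrices involving Legendre symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Legendre symbols, character sums over finite fields, asymptotic freeness, perverse sheaves}
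\subjclass[2020]{Primary 11C20, 11T24; Secondary 14F20, 46L54}

\begin{abstract}
We prove a deterministic analogue of Voiculescu's theorem on independent random matrices. Let $f_1,\ldots,f_r\in\Z[x,y]$ be absolutely irreducible of degree at least $3$, with nondegenerate leading forms. Unless an affine change of one variable relates two of them or of their transposes, the matrices
$$\frac1{\sqrt p}\left[\left(\frac{f_k(i,j)}p\right)\right]_{0\le i,j\le p-1}\qquad(k=1,\ldots,r)$$
converge to a free circular system as the prime $p$ tends to infinity, and they become free from the projections onto intervals. The same holds for characters of any fixed order. We also obtain the Marchenko--Pastur law and the asymptotic rank when $i$ and $j$ are restricted to intervals. This last result covers the matrices $[(\frac{i^2+cij+dj^2}p)]$ of Z.-W. Sun whenever $cd(c^2-4d)\ne0$.
\end{abstract}
\maketitle

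\section{Introduction}

Fix an integer $m\ge2$. Throughout, $p\equiv1\pmod m$ is a prime and $\chi$ is a character of $\F_p^*$ of order $m$, with $\chi(0)=0$. For $m=2$ it is the Legendre symbol. Given $f\in\Z[x,y]$ and a Riemann integrable function $\omega$ on $[0,1]$, we put $f^\top(x,y)=f(y,x)$ and
$$M(f)=[\chi(f(i,j))]_{0\le i,j<p},\quad T(f)=\frac{M(f)}{\sqrt p},\quad D_\omega=\diag(\omega(i/p))_{0\le i<p}.$$

Chapman \cite{Ch} and Vsemirnov \cite{V} evaluated determinants of half-size blocks of $M(f)$ for linear $f$, and Sun \cite{S} introduced such determinants for quadratic forms. Krachun, Petrov, Sun and Vsemirnov \cite{KPSV} proved several of Sun's vanishing conjectures by constructing vectors in the kernel. Their polynomials are homogeneous. In that case $M(f)$ is essentially a convolution on $\F_p^*$, and by the work of Katz \cite{K12} its singular values are governed by a compact Lie group.

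The explicit graphs with semicircular spectrum of Forey, Fres\'an, Kowalski and Wigderson \cite{F1,F2} also come from convolution on an abelian group, as do the matrices of \cite{SXT,Chan}. This structure is lost when $f$ is a general polynomial, or when the indices are restricted to intervals. For general $f$, Kim, Yip and Yoo \cite{KYY} studied the quasi-randomness of the associated graphs. Kunisky \cite{Ku} related the freeness of the Paley matrix from certain diagonal matrices to cyclic character sums, and mixed moments of pseudo-random ensembles were considered in \cite{ST}.

Voiculescu \cite{Vo} showed that independent Gaussian matrices are asymptotically free, both from one another and from diagonal matrices. (See \cite{NS} for the terminology.) We prove that the matrices $T(f)$ behave in the same way, with no averaging over $f$ or $p$.

Suppose that $f$ has degree $d\ge2$ and leading form $a_0\prod_{i=1}^d(y-a_ix)$ with $a_0a_1\cdots a_d\neq0$. We call $a_1,\ldots,a_d$ the {\it slopes} of $f$. The leading form is {\it nondegenerate} if no $a_i/a_j$ with $1\le i<j\le d$ is a root of unity. We call $f$ {\it good} if, in addition, $d\ge3$ and $f$ is absolutely irreducible. Two polynomials $f,f'$ are {\it equivalent} if $f'(x,y)=\kappa f(ax+b,y)$ for some $\kappa,a\in\C^*$ and $b\in\C$.

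Our main result is the following.

\begin{theorem}\label{T1}
Let $f_1,\ldots,f_r$ be good. Suppose that the $2r$ polynomials $f_k,f_k^\top$ are pairwise inequivalent, except that $f_k=f_k^\top$ is allowed when $m=2$. Then $T(f_1),\ldots,T(f_r)$ and the algebra of the matrices $D_\omega$ are asymptotically $*$-free as $p\to\infty$. The limit of $T(f_k)$ is a standard semicircular element if $f_k=f_k^\top$, and a standard circular element otherwise.
\end{theorem}

For example, one may take $f_k=y^3-x^2y-x^3+k$ for $k=1,\ldots,r$.

\begin{corollary}\label{C1}
In Theorem \ref{T1}, let $Q$ be any nonzero polynomial in $r$ noncommuting variables. Then the kernel of $Q(T(f_1),\ldots,T(f_r))$ has dimension $o(p)$.
\end{corollary}

\begin{remark}
Inequivalence cannot be dropped, since $f'(x,y)=f(x+1,y)$ gives $M(f')^*M(f')=M(f)^*M(f)$. Nor can irreducibility, since the Legendre symbol matrices of forms of even degree, indexed by $\F_p^*$, commute.
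\end{remark}

Our second theorem concerns truncated matrices.

\begin{theorem}\label{T2}
Let $f\in\Z[x,y]$ be good, or quadratic with leading form $ax^2+bxy+cy^2$ and $abc(b^2-4ac)\ne0$. For intervals $I,J\subseteq\{0,\ldots,p-1\}$ put $M_{I,J}=[\chi(f(i,j))]_{i\in I,j\in J}$.

{\rm (i)} If $|I|/p\to\lambda_1>0$ and $|J|/p\to\lambda_2>0$, then the eigenvalue distribution of $|J|^{-1}M_{I,J}M_{I,J}^*$ tends to the Marchenko--Pastur law with ratio $\lambda_1/\lambda_2$.

{\rm (ii)} Uniformly in $I$ and $J$, the rank of $M_{I,J}$ is $\min(|I|,|J|)+o(p)$.
\end{theorem}

\begin{corollary}\label{C2}
Let $c,d\in\Z$ with $cd(c^2-4d)\neq0$, and let $n=(p-1)/2$. Then $[(\frac{i^2+cij+dj^2}p)]_{1\le i,j\le n}$ has a kernel of dimension $o(n)$, and its determinant has absolute value at most $(n/e)^{n/2}e^{o(n)}$.
\end{corollary}

These results are asymptotic, and they do not decide whether a given determinant vanishes.

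Both theorems come from one estimate for character sums. A {\it letter} is a pair $\alpha=(F,s)$ with $F\in\Z[x,y]$ and $s=\pm1/m\in\Q/\Z$. It stands for the matrix $p^{-1/2}[\chi^{\pm1}(F(i,j))]$, and its adjoint is $\alpha^*=(F^\top,-s)$. Let $\psi(x)=e^{2\pi\ii x/p}$ and $D=\diag(\psi(i))$. A {\it word} is a formal product
\begin{equation}\label{word}
w=D^{h_0}\alpha_1D^{h_1}\cdots\alpha_nD^{h_n},\qquad\alpha_j=(F_j,s_j),\quad h_j\in\Z.
\end{equation}
It is {\it admissible} in either of the following cases:

(a) all letters are among the $(f_k,1/m)$ and their adjoints, with $f_1,\ldots,f_r$ as in Theorem \ref{T1};

(b) the letters are alternately $(f,1/m)$ and its adjoint, with $f$ as in Theorem \ref{T2}.

\noindent On formal sums of words, define
\begin{equation}\label{rule}
[v]\cdot D^h=[vD^h],\qquad[v]\cdot\alpha=\begin{cases}[v\alpha]+[v']&\text{if }v=v'\alpha^*,\\ [v\alpha]&\text{otherwise.}\end{cases}
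\end{equation}
Write $[1]\cdot w=\sum_vN(w,v)[v]$ and $N(w)=\sum_vN(w,v)$.

\begin{theorem}\label{T3}
For every admissible word $w$ we have
$$\tr w=N(w,1)\,p+O_{w}(\sqrt p).$$
\end{theorem}

A row of $w$ is described by a perverse sheaf, and the problem is to find its simple constituents. The leading forms and the branches of the curves $F_j=0$ at infinity impose two different constraints on the subobjects of this sheaf. In Section 2 we show that together they force the rule \eqref{rule}. We derive the constraints in Section 3, prove Theorem \ref{T3} in Section 4, and deduce the other results in Section 5.

\section{A decomposition theorem for tensor products}

Let $\cK=\C((z^{-1}))$. The degree of a series is its largest exponent. Let $\Gamma$ be the group of formal maps $(z,t)\mapsto(g(z),t+l(z))$ with $g,l\in\cK$ and $\deg g=1$, where $\gamma\gamma'$ means ``first $\gamma$, then $\gamma'$''. It acts on $\cK[t]$ on the left by substitution. We identify $g$ with $(g(z),t)$, and $D^h$ with $(z,t+hz)$.

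If $f$ has distinct slopes, then $f(z,y)=a_0\prod_i(y-g_i(z))$ with $g_i=a_iz+\cdots\in\cK$. We call the $g_i$ the {\it branches} of $f$. Their inverses are the branches of $f^\top$. For $x\in\C^d$ and $\nu\in\Z$ put
$$Z_f(x)=\sum_ix_ig_i\in\C[\Gamma],\qquad\Pi_\nu=\Big\{x:\sum_ix_ia_i^\nu=0\Big\}.$$
Applied to a series of degree $\nu$, the operator $Z_f(x)$ preserves the degree if $x\notin\Pi_\nu$, and lowers it otherwise.

Call $x\in\Pi_1$ {\it regular} if it lies in no other $\Pi_\nu$. In that case $Z_f(x)$ kills a unique series $\varphi_x=z+\cdots$. If $f$ is good, the regular vectors are dense in $\Pi_1$, and they include all vectors of $\Pi_1$ with exactly two nonzero coordinates.

\begin{lemma}\label{L21}
Let $f$ be good.

{\rm (i)} For each $\varphi\in\cK$ of degree $1$ there is a regular $x$ with $Z_f(x)\varphi\ne0$.

{\rm (ii)} Let $f'$ be good with slopes $\kappa a_1,\ldots,\kappa a_d$. If $Z_{f'}(x)\varphi_x=0$ for all regular $x$, then $f'$ is equivalent to $f$.
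\end{lemma}

\begin{proof}
(i) Suppose not, and take $\varphi$ monic. Then $a_i^{-1}\varphi\circ g_i$ does not depend on $i$. Let $X=z+\sum_{n\ge0}X_nz^{-n}$ be its compositional inverse, and let $Y=z+\sum_{n\ge0}Y_nz^{-n}$ be that of $\varphi$. Then $g_i(X(z))=Y(a_iz)$.

Put $S_n=\sum_ia_i^n$. Up to additive constants, $\sum_ig_i=S_1z$ and $\sum_ig_i^{-1}=S_{-1}z$. Hence
$$S_{-n}Y_n=S_1X_n,\qquad S_nX_n=S_{-1}Y_n\qquad(n\ge1).$$
So $X_n=Y_n=0$ unless $S_nS_{-n}=S_1S_{-1}$.

Suppose that this equality holds infinitely often. By the Skolem--Mahler--Lech theorem it holds along a progression $n_0+Nk$, and we may assume that the $a_i^N$ generate a torsion-free group. In the group algebra of this group,
$$\Big(\sum_ia_i^{n_0}[a_i^N]\Big)\Big(\sum_ia_i^{-n_0}[a_i^{-N}]\Big)=S_1S_{-1}.$$
This is impossible in a Laurent polynomial ring, since each factor has $d>1$ distinct terms.

Thus $X$ and $Y$ are Laurent polynomials. The irreducible curve $f=0$ is then dominated by $\C^*$, so it has at most two points at infinity. This contradicts $d\ge3$.

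(ii) Taking $x$ supported on $\{1,i\}$ shows that $g_i\circ g_1^{-1}$ and $g_i'\circ(g_1')^{-1}$ both equal $\varphi_x^{-1}\circ(a_i\varphi_x/a_1)$. So $g_i'=g_i\circ g$ for a single $g$, and $f'(z,y)$ is a constant multiple of $f(g(z),y)$.

Write $f=\sum_kc_k(z)y^{d-k}$. By nondegeneracy, the $k\geq1$ with $\deg c_k=k$ have greatest common divisor $1$. Each is divisible by $[\C(z):\C(c_1,\ldots,c_d)]$, so $z\in\C(c_1,\ldots,c_d)$. All the $c_k\circ g$ are polynomials. Hence $g$ is a rational function without finite poles, and so $g=az+b$.
\end{proof}

Let $H$ be a product of groups $SL_d$ and $Sp_d$, with a fixed maximal torus and Borel subgroup. By a {\it module} we mean a finite-dimensional rational representation of $H$ together with a $\Gamma$-grading. No compatibility between the two is required. A submodule is a graded $H$-stable subspace. Grades are multiplied in tensor products and inverted in duals, so that
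$$\operatorname{Hom}(V\otimes E,S)=\operatorname{Hom}(V,S\otimes E^*).$$
We also write $D^h$ for the trivial representation placed in grade $D^h$.

\begin{theorem}\label{T21}
Let the word \eqref{word} be admissible, and let $E_1,\ldots,E_n$ be modules with the following properties.

{\rm (E1)} The image of $H$ in $GL(E_j)$ is $SL(E_j)$ or $Sp(E_j)$. The weight lines are homogeneous, and their grades run once through the branches of $F_j$.

{\rm (E2)} If two of the modules $E_j,E_j^*$ are isomorphic as representations, then the slopes attached to corresponding weights are proportional.

{\rm (E3)} We have $E_k\cong E_j^*$ whenever $j<k$, $\alpha_k=\alpha_j^*$, and the letters strictly between them split into adjoint pairs.

\noindent Then $E_w=D^{h_0}\otimes E_1\otimes\cdots\otimes E_n\otimes D^{h_n}$ has length at most $N(w)$.
\end{theorem}

\begin{remark}
The rule \eqref{rule} is modelled on Banica's fusion rule \cite{Ba} for the free unitary quantum group. Chirvasitu \cite{Chi} proved that this quantum group is generated by $U_d$ and the dual of a free group. Theorem \ref{T21} is a statement of the same kind, but our branches need not generate a free group, and the proof is different.
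\end{remark}

\begin{proof}[Proof of Theorem \ref{T21}]
Give the $E_j$ Hermitian forms invariant under a maximal compact subgroup of $H$ that contains the compact part of the torus. The weight lines are then orthogonal. Hence, in any tensor product of the $E_j$, $E_j^*$ and $D^h$, the orthogonal complement of a submodule is a submodule.

Expand $[1]\cdot w$ from left to right. Each term $v$ that arises consists of some of the letters read so far, the others having cancelled in pairs. Let $E_v$ be the corresponding tensor product. Its highest weight $\lambda_v$ has multiplicity one, so the highest vector generates a simple submodule $V_v$. Clearly $V_v\otimes D^h=V_{vD^h}$. If $\alpha_k$ is the next letter, then $V_v\otimes E_k$ contains $V_{v\alpha_k}$. It suffices to show that the complement is zero, or else is isomorphic to $V_{v'}$ with $v=v'\alpha_k^*$.

\medskip
{\it Step} 1. {\it Matrix coefficients.}
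Let $\pi_\gamma$ be the projection onto grade $\gamma$. For a vector $u$ and a linear form $\xi$ on a module, and for $r\ge1$, define
$$C_{\xi,u}(\beta_0,\ldots,\beta_r)=\sum_{\gamma_1,\ldots,\gamma_r}\xi(\beta_0\pi_{\gamma_1}\beta_1\cdots\pi_{\gamma_r}\beta_ru)\,(\gamma_1,\ldots,\gamma_r).$$
This is an element of $\mathcal R_r=\C[H^{r+1}]\otimes\C[\Gamma^r]$, the ring of regular functions from $H^{r+1}$ to the group algebra of $\Gamma^r$. Coefficients multiply under tensor products. Two simple modules that share a nonzero coefficient for all $r$ are isomorphic, as one sees by regarding them as modules over the free algebra on the symbols $\beta$ and $\pi_\gamma$.

Write $C_v$, or $C_E$ for a single factor $E$, for the coefficient of the highest vector and its coordinate form. Its value at the identity of $H^{r+1}$ is a unit. Taylor expansion at that point shows that it is not a zero divisor.

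Let $E$ be one of the $E_j,E_j^*$, with polynomial $F$. Number its weights from the highest downwards. For $r=1$ we have $C_E=Z_F(x)$. Replacing the highest vector by the second one gives $Z_F(x')$. Here
$$x_i=(\beta_0)_{1i}(\beta_1)_{i1},\qquad x'_i=(\beta_0)_{1i}(\beta_1)_{i2}.$$
The vector $x$ depends only on the {\it type} of $E$, that is, on its isomorphism class as a representation. By (E2), so do the hyperplanes $\Pi_\nu$. We claim the following.

\smallskip
$(*)$ {\it Fix $\nu$, and prescribe a nonzero $x\in\Pi_\nu$ for each type. Some pair $(\beta_0,\beta_1)$ realizes all these vectors up to nonzero scalars. If one type has dimension $d\ge3$ and its $x$ has no zero coordinate, then the vectors $x'$ of that type given by such pairs span a space containing $\Pi_\nu$.}
\smallskip

We may treat the factors of $H$ separately. Let $\xi$ be the first row of $\beta_0$, and let $u,u'$ be the first two columns of $\beta_1$.

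For $SL_d$ with $d\ge3$, let $\eta$ be the last row of $\beta_1^{-1}$ and $\zeta$ the last column of $\beta_0^{-1}$. The vector of the dual type is $(\eta_i\zeta_i)_i$. Up to scalars, the only conditions on these nonzero vectors are that $u,u'$ be independent and that $\xi\zeta=\eta u=\eta u'=0$. Taking $\xi_i=1$ and $\eta_i=a_i^\nu$ proves the claim.

For $Sp_d$, including $SL_2$, the nonzero vectors $\xi,u$ are arbitrary. If $d\ge4$, then $u'$ is any vector orthogonal to $u$ and independent of it. Let the form pair $i$ with $i'$. For given $x$ and $\xi$, the vector $x'$ then ranges over a dense subset of the hyperplane
$$\sum_{i\le d/2}(x_ix'_{i'}-x_{i'}x'_i)/(\xi_i\xi_{i'})=0.$$
This hyperplane varies with $\xi$, so the $x'$ span $\C^d$. This proves $(*)$.

Note that if all the prescribed vectors are regular, then every $C_v$ acts injectively on the series in $\cK$ of degree less than $1$.

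\medskip
{\it Step} 2. {\it Suppose that the polynomials are good. If $\lambda_v-\lambda'$ is a simple root, then the $\lambda'$-weight space of $E_v$ lies in $V_v$.}

Otherwise some $u\neq0$ of weight $\lambda'$ is orthogonal to $V_v$. Its coefficient against the highest coordinate form vanishes. Now $u$ is a combination of tensors obtained from the highest vector by putting the second vector in one position. Let $j$ be the last position that occurs, and write $v=v_1\alpha_jv_2$. Cancelling $C_{v_2}$, we obtain
$$C_{v_1}Z_{F_j}(x')\in\mathcal R_1\,Z_{F_j}(x).$$
Prescribe regular vectors without zero coordinates, and apply this relation to $\varphi_x$. By $(*)$ and linearity, $C_{v_1}Z_{F_j}(x')\varphi_x=0$ for all $x'\in\Pi_1$. The series $Z_{F_j}(x')\varphi_x$ has degree less than $1$, so it is zero. This contradicts Lemma \ref{L21}(i).

\medskip
{\it Step} 3. {\it The other summands.}
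Let $S$ be a simple submodule of $V_v\otimes E_k$ orthogonal to $V_{v\alpha_k}$. Put $E=E_k^*$, with highest weight $\lambda$. By adjunction, $V_v$ is a direct summand of $S\otimes E$.

Let $L$ be an irreducible $H$-constituent of $S$ such that $L\otimes E$ contains the representation of highest weight $\lambda_v$. The highest weight of $L$ is dominant, and it is the sum of $\lambda_v$ and a weight of $E_k$. On the relevant factor of $H$, the weight $\lambda_v$ is a combination of the highest weights of $E_k$ and $E_k^*$. Therefore that weight of $E_k$ is the highest, the second or the lowest one. The highest is excluded by multiplicity one. The second is excluded by Step 2 if $\dim E_k\ge3$, and it is the lowest if $\dim E_k=2$.

So $L$ has highest weight $\lambda_v-\lambda$, and $\lambda_v$ is the top weight of $L\otimes E$. Consequently the inclusion $V_v\to S\otimes E$ sends the highest vector to $u\otimes e$, where $e$ is the highest vector of $E$. Likewise, the projection pulls the highest coordinate form back to $\xi\otimes e^*$. Hence, for all $r$,
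\begin{equation}\label{div}
C_v=C_{\xi,u}\,C_E,
\end{equation}
where $C_{\xi,u}$ is a coefficient of $S$. Since $\lambda_v-\lambda$ is dominant, $v$ has a letter. Write $v=v'\alpha_jD^h$.

We first show that $\alpha_j=\alpha_k^*$. This is automatic in case (b). In case (a), prescribe regular vectors and apply \eqref{div} to the series $\varphi_x$ killed by $C_E$. As in Step 2 we get $C_{E_j}\varphi_x=0$. If $E_j$ and $E$ had different types, their vectors could be chosen independently, contrary to Lemma \ref{L21}(i). So the types agree, and $F_j$ is equivalent to $F_k^\top$ by Lemma \ref{L21}(ii). By hypothesis $\alpha_j=\alpha_k^*$.

In both cases (E3) now gives $E_j\cong E$. Prescribe vectors in $\Pi_0\setminus\Pi_1$ and apply \eqref{div} to $t\in\cK[t]$. We have $C_Et=0$, whence
$$0=C_{v'}C_E(t+hz)=h\,C_{v'}C_Ez.$$
The series $C_{v'}C_Ez$ has degree $1$, so $h=0$.

Cancelling $C_E$ in \eqref{div} gives $C_{\xi,u}=C_{v'}$ for all $r$, so $S\cong V_{v'}$. Its multiplicity in $V_v\otimes E_k$ equals that of $V_v$ in $V_{v'}\otimes E_j$, which is one.
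\end{proof}

\section{An upper bound for the number of constituents}

In this section we work over $\C$ and fix an admissible word \eqref{word}. For a letter $\alpha=(F,s)$, let $\cL_\alpha$ be the local system spanned by $F^{-s}$ on $F\ne0$, extended by zero. For a complex $\cF$ on the $(x,t)$-plane, put
$$K_\alpha\cF=R\pi_!\big(\cF(x,t)\otimes\cL_\alpha(x,y)\big)[1],\qquad\pi(x,y,t)=(y,t).$$
We use the same notation without the variable $t$.

The functor $K_\alpha$ is exact on perverse sheaves. It preserves ${}^pD^{\ge0}$ by Artin's theorem, because $\pi$ is affine on $F\neq0$. That it preserves ${}^pD^{\le0}$ can be checked on the geometric fibres of $t$. For a perverse sheaf on the line, the stalks of $K_\alpha\cF$ vanish in positive degrees. The stalk at $y$ in degree $0$ is an $H^2_c$. It vanishes for almost all $y$, because the monodromy at a root of $F(\cdot,y)$ is then a scalar different from $1$. This argument also works in all large characteristics.

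Let $D^h$ act by direct image under $(z,t)\mapsto(z,t+hz)$. Applying the symbols of $w$ from left to right to the skyscraper at $(x_0,0)$, we get a perverse sheaf $\cW_w$. With $\pr(z,t)=z$, we have
$$W_w:=R\pr_!\cW_w=K_{\alpha_n}\cdots K_{\alpha_1}\delta_{x_0}.$$

By an {\it arc} we mean an embedded half-open interval.

\begin{lemma}\label{L31}
Let $\gamma$ be an arc in $\C$ such that the roots of $F(\cdot,\gamma(r))$ trace $d=\deg F$ disjoint arcs $\gamma_i(r)$. For any complex $\cF$ on $\C$, restriction to the triangles $\{(\gamma_i(r'),\gamma(r)):0\le r'<r\}$ gives
$$R\Gamma_c(\gamma,K_\alpha\cF)\cong\bigoplus_iR\Gamma_c(\gamma_i,\cF).$$
\end{lemma}

\begin{proof}
The triangles are disjoint and closed in $\{(x,y):y\in\gamma,\ F(x,y)\neq0\}$. Project to the $x$-line. The nonempty fibres of their complement are half-open intervals with constant coefficients, so they contribute nothing. The fibres of the $i$th triangle over $\gamma_i$ are open intervals, and $\cL_\alpha$ is trivial on that triangle.
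\end{proof}

Let $\phi_b$ be the vanishing cycle functor for $z-b$, normalized to be exact on perverse sheaves. For a closed disc $\Delta$ and a sufficiently short analytic arc $\gamma$ starting at $b$,
\begin{equation}\label{phi}
R\Gamma(\Delta,\phi_b\cF)=R\Gamma_c(\gamma\times\Delta,\cF).
\end{equation}
A {\it walk} is a sequence $z_0=x_0,z_1,\ldots,z_n$ with $F_j(z_{j-1},z_j)=0$ for all $j$.

\begin{lemma}\label{L32}
There is a finite set $B\subset\overline\Q$, independent of $x_0$, such that the following hold for $b\notin B$.

{\rm (i)} The sheaf $\phi_b\cW_w$ has finite support. The dimension of its stalk at $t$ is the number of walks with $z_n=b$ and $\sum h_jz_j=t$.

{\rm (ii)} For every subquotient $\cH$ of $\cW_w$, we have $\phi_b(R\pr_!\cH)=\bigoplus_t(\phi_b\cH)_t$.
\end{lemma}

\begin{proof}
Suppose that $F_xF_y$ does not vanish at any zero $(a,b)$ of $F$. Then Lemma \ref{L31} and \eqref{phi} give
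\begin{equation}\label{TS}
(\phi_bK_\alpha\cF)_t\cong\bigoplus_{F(a,b)=0}(\phi_a\cF)_t.
\end{equation}
Also, $D^h$ translates $\phi_b\cF$ by $hb$. So (i) follows by induction. In the same way, $\dim\phi_bW_w$ is the number of walks ending at $b$.

Let $j:\C^2\to\C\times\mathbb P^1$ be the inclusion. The perverse sheaf $\phi_bj_!\cW_w$ has finite support, and its space of sections is $\phi_bW_w$. Comparing dimensions, we see that its stalk at $t=\infty$ is zero. Since $\phi_bj_!$ is exact, the same is true for $\cH$. This gives (ii).
\end{proof}

Now let $x_0$ be transcendental. For a subquotient $\cH$ of $\cW_w$, put
$$\mu(\cH)=\sum_{b\notin\overline\Q}\dim\phi_b(R\pr_!\cH).$$
This number is additive, nonnegative and unchanged by $D^h$. By \eqref{TS},
\begin{equation}\label{mu}
\mu(K_\alpha\cH)=\deg F\cdot\mu(\cH).
\end{equation}
We call a simple constituent {\it moving} if $\mu>0$. By Lemma \ref{L32}, a constituent supported on the line $z=x_0$ is a skyscraper and has $\mu=1$.

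We next extract a group from the leading forms. We use twisted cycles as in \cite{AK}. The idea of generating a group by ratios of connection matrices comes from the Galois theory of difference equations \cite{E}, and the next lemma is a complex counterpart of computations in \cite{K12}.

Fix $\tau$ with $\operatorname{Re}\tau>0$ such that $e^{\R\tau}$ meets the group generated by all the slopes only in $1$. Consider a letter $(F,s)$ of $w$ and a number $\eta\in\Q$. Put $P(u)=\prod_i(u-a_i)$ and $A=\diag(a_i)$. Let $R_i$ and $L_i$ be the rays $a_ie^{r\tau}$ and $a_ie^{-r\tau}$ with $r>0$. Load each ray with $(u/a_i)^\theta$ times a nonzero multiple of a branch of $u^{-\eta}P(u)^s$, chosen independently of $\theta$.

We call $\theta\in\C$ {\it generic} if $e^{2\pi\ii\theta}$ avoids a suitable finite set. For generic $\theta$, both families of rays are bases of the twisted Borel--Moore homology of $\C^*\setminus\{a_1,\ldots,a_d\}$, because the complement of either family is an annulus. So $L=\Sigma(\theta)R$ for an invertible matrix $\Sigma(\theta)$. Other choices of loading, or integer changes in $s$ and $\eta$, multiply $\Sigma$ on both sides by constant diagonal matrices.

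\begin{lemma}\label{L33}
{\rm (i)} Up to such diagonal factors, the matrix attached to $(F^\top,-s)$ and $\eta-ds$ is ${}^t\Sigma(\theta)^{-1}$.

{\rm (ii)} Let $G$ be the Zariski closure of the group generated by $A$ and all $\Sigma(\theta')^{-1}\Sigma(\theta)$. Then $G^0$ is irreducible, and its derived group is $SL_d$ or $Sp_d$.
\end{lemma}

\begin{proof}
After shifting $\theta$ we may take $\eta=0$. Put $c=e^{2\pi\ii s}\neq1$. Number all logarithms $\zeta_i$ $(i\in\Z)$ of the slopes so that $\operatorname{Im}(\zeta_i/\tau)$ increases. Then $\zeta_{i+d}=\zeta_i+2\pi\ii$. Put $\delta_i=\zeta_{i+1}-\zeta_i$.

Choose a branch of $P(e^\zeta)^s$ on the plane cut along the rays $\zeta_i-\R_{\ge0}\tau$. Use its values from the strip between the lines $\zeta_i+\R\tau$ and $\zeta_{i+1}+\R\tau$ to load $R_i$ and $L_i$. The boundary of this strip gives
$$e^{\theta\delta_i}R_{i+1}-R_i=c^{-1}e^{\theta\delta_i}L_{i+1}-L_i,$$
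while $R_{i+d}=c^dR_i$ and $L_{i+d}=c^dL_i$. Let $\sigma$ be the matrix whose only nonzero entries are $\sigma_{i,i+1}=e^{\theta\delta_i}$ for $i<d$ and $\sigma_{d,1}=c^de^{\theta\delta_d}$. Then
\begin{equation}\label{Sigma}
\Sigma=c(\sigma-c)^{-1}(\sigma-1),\qquad\sigma^d=c^de^{2\pi\ii\theta}.
\end{equation}

For the data in (i), the substitution $u\mapsto1/u$ turns the loading into $u^{-\theta}P(u)^{-s}$ and exchanges the two families of rays. Thus $c$ and $\sigma$ become $c^{-1}$ and ${}^t\sigma^{-1}$, and the new matrix is $(c\,{}^t\sigma^{-1}-1)({}^t\sigma^{-1}-1)^{-1}=c\,{}^t\Sigma^{-1}$. This proves (i).

The matrices $\Sigma(\theta')^{-1}\Sigma(\theta)$ form a connected family, so they lie in $G^0$. Hence $\operatorname{Lie}G$ contains
$$\Sigma^{-1}\frac{d\Sigma}{d\theta}=(1-c)(\sigma-1)^{-1}\frac{d\sigma}{d\theta}(\sigma-c)^{-1}.$$
For $\theta=\ii r/\tau$ with $r\to+\infty$ we have $\sigma\to0$, and the $(i,i+1)$-entry of this matrix is asymptotic to $(1-c)c^{-1}\delta_i\sigma_{i,i+1}$. So $\operatorname{Lie}G$ contains a matrix $X$ with $X_{i,i+1}\ne0$ for all $i$ modulo $d$. The $A$-stable subspaces are coordinate subspaces, so $G$ is irreducible.

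If $F$ is good, a positive power of $A$ lies in $G^0$ and has distinct eigenvalues. Then $G^0$ is irreducible too. If $d=2$ and $G^0$ were reducible, it would have exactly two invariant lines, and $A$ would exchange them. This would give $a_1+a_2=0$, which is excluded. Thus $G^0$ is irreducible, and it is reductive with scalar centre.

Choose $\theta_0$ with $\sigma(\theta_0)^d=1$. By \eqref{Sigma}, the elementary divisors of $\Sigma$ at $\theta_0$ have exponents $(1,0,\ldots,0)$ if $c^d\ne1$, and $(1,0,\ldots,0,-1)$ if $c^d=1$. The Cartan decomposition of $G^0(\C((\theta-\theta_0)))$ gives a cocharacter of $G^0$ with these weights.

We now use two theorems of Kostant \cite[Theorems 1.1 and 1.2]{K90}. An irreducible semisimple Lie subalgebra of $\mathfrak{sl}_d$ containing $\diag(d-1,-1,\ldots,-1)$ is $\mathfrak{sl}_d$. One containing $\diag(1,0,\ldots,0,-1)$ is $\mathfrak{sl}_d$, $\mathfrak{sp}_d$ or $\mathfrak{so}_d$.

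It remains to exclude $\mathfrak{so}_d$ with $d\ge3$. In that case $A$ is a similitude of the symmetric form, so the form pairs $i$ only with the index $i'$ for which $a_ia_{i'}$ equals a fixed constant. The map $i\mapsto i'$ reverses the cyclic order. It has at most one fixed point, since no ratio of slopes is $-1$. Hence $i'=i+1$ for some $i$ modulo $d$. But the $(i,i')$-entry vanishes on $\mathfrak{so}_d$, while $X_{i,i+1}\neq0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T31}
For some transcendental $x_0$, the sheaf $\cW_w$ has at most $N(w)$ moving constituents, counted with multiplicity.
\end{theorem}

\begin{proof}
{\it Step} 1. {\it The modules.}
Put $d_j=\deg F_j$, lift the $s_j$ to $\Q$, and put $\eta_j=\sum_{k\le j}d_ks_k$. Let $P_j,A_j,\Sigma_j$ belong to $\alpha_j$ and $\eta_j$. Let $E_j=\C^{d_j}$, graded by the branches $g_{j,i}$ of $F_j$.

Consider the Zariski closure in $\prod GL(E_j)$ of the group generated by $A=(A_j)_j$ and all $(\Sigma_j(\theta')^{-1}\Sigma_j(\theta))_j$. By Lemma \ref{L33}(ii) its identity component is reductive. Let $H$ be the simply connected cover of the derived group of that component. Each simple ideal of $\operatorname{Lie}H$ maps isomorphically onto some $\mathfrak{sl}(E_j)$ or $\mathfrak{sp}(E_j)$, and it is stable under $A$. So the centralizer of $A$ is a Cartan subalgebra, acting diagonally on every $E_j$. This gives (E1).

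By Schur's lemma, an isomorphism of representations intertwines the actions of $A$ up to a scalar. This gives (E2). In the situation of (E3) we have $\eta_k\equiv\eta_j-d_js_j\pmod 1$, so (E3) follows from Lemma \ref{L33}(i).

By Theorem \ref{T21}, it now suffices to attach to each subobject $\cH\subseteq\cW_w$ a submodule of $E_w$ of dimension $\mu(\cH)$, compatibly with inclusions.

\medskip
{\it Step} 2. {\it Coordinates on vanishing cycles.}
Take $x_0=1/\epsilon$ with $\epsilon$ small, and multiply all the $z_j$ by $\epsilon$. Then $z_0=1$, and $F_j$ becomes a polynomial $F_j^\epsilon$ which equals the leading form at $\epsilon=0$. Its branches are $g^\epsilon_{j,i}(z)=a_{j,i}z+O(\epsilon)$, uniformly for $|z|$ bounded below.

Walks are indexed by $\bi=(i_1,\ldots,i_n)$. The endpoint $b_\bi$ is close to $a_\bi=\prod_ja_{j,i_j}$. Fix $0<\rho<1$ with $8\rho<|a_\bi|$ for all $\bi$, and put $\Omega=\{|z|>4\rho\}$. For small $\epsilon$ the set $\epsilon B$ does not meet $\Omega$.

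We choose $\epsilon$ transcendental and outside a set of measure zero, so that two conditions hold. First, two walks give the same pair $(z_n,\sum h_jz_j)$ only if their basis vectors in $E_w$ have the same grade. Second, distinct endpoints lie in distinct cosets of $e^{\R\tau}$. If $a_\bi\neq a_{\bi'}$, the second condition follows from the choice of $\tau$. Otherwise, for distinct endpoints, $\log(b_\bi/b_{\bi'})$ is a nonconstant holomorphic function of $\epsilon$, and it avoids $\R\tau+2\pi\ii\Z$ almost everywhere.

For an endpoint $b$, let $\gamma_b^\pm$ be the arc $be^{\pm r\tau}$ $(r\ge0)$ in $\Omega$. Pull $\gamma^\pm_{b_\bi}$ back along the branches of the walk $\bi$ to arcs $\gamma^\pm_{\bi,j}$ in the $z_j$-planes, and put
$$\Delta_\bi^\pm=\{(\gamma^\pm_{\bi,1}(r_1),\ldots,\gamma^\pm_{\bi,n}(r_n)):0<r_1<\cdots<r_n\}.$$
The lifts of any one arc stay near distinct cosets of $e^{\R\tau}$, so Lemma \ref{L31} applies at every stage. Therefore integration over these simplices gives isomorphisms
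$$\Psi^\pm:\ \bigoplus_b\phi_bW_w=\bigoplus_bH^0_c(\gamma_b^\pm,W_w)\longrightarrow E_w.$$

Let $U^\pm$ be the image of $\bigoplus_b\phi_b(R\pr_!\cH)$. It has dimension $\mu(\cH)$. We may shorten the arcs, and then $\sum h_jz_j$ is nearly constant on $\Delta_\bi^\pm$. By \eqref{phi}, the coordinate of index $\bi$ therefore factors through the single stalk $(\phi_b\cW_w)_t$ belonging to the walk $\bi$. Lemma \ref{L32}(ii) now shows that $U^+$ is graded. In particular it is stable under $A$.

\medskip
{\it Step} 3. {\it A relation between the simplices.}
Let
$$X^\epsilon=\Big\{z\in\C^n:\prod_jF^\epsilon_j(z_{j-1},z_j)\ne0\Big\},$$
and consider the multivalued function $z_n^{\theta-\eta_n}\prod_jF_j^\epsilon(z_{j-1},z_j)^{s_j}$. For $\epsilon=0$ use the coordinates $u_j=z_j/z_{j-1}$. Up to a constant the function becomes $\prod_ju_j^{\theta-\eta_j}P_j(u_j)^{s_j}$. If we ignore the condition $z_n\in\Omega$, then $\Delta_\bi^+$ and $\Delta_\bi^-$ become $\prod_jR_{i_j}$ and $\prod_jL_{i_j}$.

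Give them the product loadings, and continue these to small $\epsilon$. They depend on $\theta$ only through the factor $(z_n/a_\bi)^\theta$. We use the remaining factors to normalize $\Psi^\pm$. We claim that, for generic $\theta$,
\begin{equation}\label{rel}
\Delta^-=(\Sigma_1(\theta)\otimes\cdots\otimes\Sigma_n(\theta))\,\Delta^+
\end{equation}
in the twisted Borel--Moore homology of $X^\epsilon\cap\{z_n\in\Omega\}$.

First let $\epsilon=0$. Choose $\Lambda$ larger than all $|a_{j,i}|^{\pm1}$. Let $Y_j=\C^*\setminus\{a_{j,1},\ldots,a_{j,d_j}\}$, and let $Y_j^\pm$ be its closed subset $|u|^{\pm1}\ge1/\Lambda$. For generic $\theta$, the inclusions $Y_j^+\cap Y_j^-\subset Y_j^\pm\subset Y_j$ induce isomorphisms on twisted Borel--Moore homology. By the K\"unneth formula, \eqref{rel} already holds in $\prod Y_j^+\cup\prod Y_j^-$. On this set, $|z_n|\ge\rho$ implies $|z_j|\ge4\rho'$ for all $j$, where $\rho'=\Lambda^{-n}\rho/4$. Hence \eqref{rel} holds in $Q\cap\{|z_n|>2\rho\}$, where
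$$Q=\{z\in X^0:|z_j|\ge\rho'\text{ for all }j\}.$$

Now let $\vartheta$ be a smooth bump function on $\C$ with small support and $\vartheta(0)=1$. Define $\iota_\epsilon:Q\to X^\epsilon$, $z\mapsto z'$, by $z_0'=1$ and
$$\frac{z_j'}{z'_{j-1}}=u_j+\sum_i\vartheta(u_j-a_{j,i})\left(\frac{g^\epsilon_{j,i}(z'_{j-1})}{z'_{j-1}}-a_{j,i}\right).$$
For small $\epsilon$, the right side is a homeomorphism in $u_j$ that carries the slopes to the perturbed roots. Thus $\iota_\epsilon$ is a closed embedding, continuous in $\epsilon$. It changes each coordinate by a factor $1+O(\epsilon)$, and its image contains every point of $X^\epsilon$ with all $|z_j'|\ge2\rho'$.

Prolong the inward arcs to $|z_n|=\rho$. As $\epsilon'$ runs from $0$ to $\epsilon$, the simplices $\iota_{\epsilon'}^{-1}\Delta^\pm_\bi(\epsilon')$ form a proper homotopy of loaded cycles in $Q\cap\{|z_n|>2\rho\}$. Restricting to $\iota_\epsilon^{-1}\{z_n\in\Omega\}$ and applying $\iota_\epsilon$ proves \eqref{rel}. The required smallness of $\epsilon$ does not depend on $\theta$.

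\medskip
{\it Step} 4. {\it Conclusion.}
Let $\cL_\theta$ be the local system on $\Omega$ dual to $z^{\theta-\eta_n}$. For either sign, $\Omega\setminus\bigcup_b\gamma_b^\pm$ is an annulus on which $R\pr_!\cH$ has locally constant cohomology. So for generic $\theta$, restriction gives isomorphisms
$$H^0_c(\Omega,R\pr_!\cH\otimes\cL_\theta)\cong\bigoplus_bH^0_c(\gamma_b^\pm,R\pr_!\cH).$$
Together with \eqref{rel}, this yields $U^-=(\bigotimes_j\Sigma_j(\theta))U^+$. Neither $U^+$ nor $U^-$ depends on $\theta$. Hence $U^+$ is stable under all $\bigotimes_j\Sigma_j(\theta')^{-1}\Sigma_j(\theta)$. It is also stable under $A$, and therefore under $H$. So $U^+$ is the required submodule.
\end{proof}

\section{Proof of Theorem 1.3}

Fix a prime $\ell$ and identify $\overline\Q_\ell$ with $\C$. Using Kummer sheaves, we may define $\cW_w$ over
$$S=\operatorname{Spec}\Z[e^{2\pi\ii/m},1/(\ell m),x_0],$$
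where $x_0$ is an indeterminate. The character $\chi$ and a value $x_0\in\F_p$ determine an $\F_p$-point of $S$. Over this point we twist each $K_\alpha$ by the constant sheaf with Frobenius eigenvalue $-p^{-1/2}$. By Deligne's theorem \cite{D}, the perverse sheaf $\cW_w$ then has weights $\le0$. Write $t_\cF$ for the trace function of $\cF$. By the trace formula, the $(x_0,y)$-entry of the matrix $w$ is
\begin{equation}\label{entry}
\sum_{t\in\F_p}t_{\cW_w}(y,t)\psi(t).
\end{equation}

We use two standard facts.

The first is specialization from characteristic zero \cite[\S6.1]{BBD}. Given finitely many of our sheaves, there is a dense open subset of $S$ with the following property. Over each of its geometric points, the simple constituents correspond bijectively to those over the geometric generic point. The correspondence respects multiplicities, supports, and any finite number of direct and inverse image operations fixed in advance. After further shrinking, the restrictions of the constituents to the line $z=x_0$ are tame, with bounded stalk dimensions and a bounded number of singular points.

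For large $p$, this open set contains all but $O_w(1)$ values $x_0\in\F_p$. We call these values {\it general}. The number $\mu$ is a sum of jumps of Euler characteristics at the endpoints of walks, so it is preserved by specialization and by Frobenius. Thus Theorem \ref{T31}, formula \eqref{mu} and the remark following that formula hold for general $x_0$.

The second fact is orthogonality \cite[Theorem 1.7.2]{K05}. For perverse sheaves on the plane over $\F_p$, let $\langle\cF,\cG\rangle_\nu$ be the sum of $t_\cF\overline{t_\cG}$ over all $\F_{p^\nu}$-points. Suppose that $\cF$ has weights $\le0$ and that $\cG$ is geometrically simple and pure of weight $0$. Then
\begin{equation}\label{orth}
\langle\cF,\cG\rangle_\nu=\sum_i\beta_i^\nu+o(1)\qquad(\nu\to\infty).
\end{equation}
Here $i$ runs over the weight $0$ constituents of $\cF$ that are constant twists of $\cG$, and $\beta_i$ is the Frobenius eigenvalue of the twist.

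\begin{lemma}\label{L41}
Let $v\alpha$ be admissible and $x_0$ general. If $\cG$ is a constituent of $\cW_v$ of weight $0$, then every moving constituent of $K_\alpha\cG$ has weight $0$.
\end{lemma}

\begin{proof}
Define $K'_\alpha$ like $K_\alpha$, using $R\pi_*$ on the open set $F\neq0$. By duality, $K_\alpha'\cG$ is perverse with weights $\ge0$. So it suffices to show that the kernel of $K_\alpha\cG\to K_\alpha'\cG$ has $\mu=0$, and we may check this in characteristic zero.

Compactify the $x$-line, and compare the $!$- and $*$-extensions of $\cG\otimes\cL_\alpha$. Near a zero of $F$ with $F_y\ne0$, the functions $x,t,F$ are coordinates, and the two extensions agree. Near $x=\infty$ we have $F=x^d\cdot(\text{unit})$. There each extension is a local system tensored with a pull-back from the $(x,t)$-space, so neither has vanishing cycles for $y$. Hence $\phi_bK_\alpha\cG\to\phi_bK_\alpha'\cG$ is an isomorphism for every transcendental $b$.
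\end{proof}

\begin{lemma}\label{L42}
Let $w$ be admissible and $x_0$ general. The moving constituents of $\cW_w$ over $\F_p$ are geometrically simple sheaves $\cG_v$ of weight $0$, occurring with multiplicities $N(w,v)$. Here $\cG_{D^h}=\delta_{(x_0,hx_0)}$, and $\mu(\cG_v)\ge2$ if $v$ contains a letter.
\end{lemma}

\begin{proof}
Put $\cG_1=\delta_{(x_0,0)}$, and let $\cG_{vD^h}$ be the image of $\cG_v$ under $D^h$. We construct $\cG_{v\alpha}$ by induction on the number of letters of $v$. We require that $\mu(\cG_{v\alpha})>\mu(\cG_v)$, and that the moving constituents of $K_\alpha\cG_v$ correspond to the terms of $[v]\cdot\alpha$. This is enough, because by \eqref{mu} a constituent with $\mu=0$ produces only constituents with $\mu=0$.

By induction, the moving constituents of $\cW_v$ are $\cG_v$, once, and sheaves attached to words with fewer letters. The images of the latter under $K_\alpha$ are already known. Theorem \ref{T31} for $v\alpha$ therefore bounds the number of moving geometric constituents of $K_\alpha\cG_v$ by the number of terms of $[v]\cdot\alpha$. They have weight $0$ by Lemma \ref{L41}.

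If there is one term, then \eqref{mu} shows that there is exactly one such constituent. We call it $\cG_{v\alpha}$.

Now suppose that $v=v'\alpha^*$. The operators induced by $K_\alpha$ and $K_{\alpha^*}$ on functions are adjoint, so
$$\langle K_\alpha\cG_v,\cG_{v'}\rangle_\nu=\langle\cG_v,K_{\alpha^*}\cG_{v'}\rangle_\nu.$$
The right side tends to $1$, since $\cG_v$ occurs once in $K_{\alpha^*}\cG_{v'}$ and all other constituents have smaller $\mu$. By \eqref{orth}, the sheaf $\cG_{v'}$ itself, without any twist, is a constituent of $K_\alpha\cG_v$. The remaining constituents have total $\mu$ equal to
$$\deg F\cdot\mu(\cG_v)-\mu(\cG_{v'})>\mu(\cG_v).$$
So exactly one of them is moving, and it is geometrically simple. This is $\cG_{v\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $x_0$ be general, and expand \eqref{entry} with $y=x_0$ over the constituents of $\cW_w$. By Lemma \ref{L42}, those supported on the line $z=x_0$ are exactly the $\cG_{D^h}$. Each of them contributes $\psi(hx_0)$.

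For any other constituent $\cG$, the complex $\cG|_{z=x_0}[-1]$ is a tame perverse sheaf of weights $\le-1$. After tensoring it with the Artin--Schreier sheaf of $\psi$, its compactly supported cohomology lies in degree $0$ and has bounded dimension. By Deligne's theorem its contribution is $O(p^{-1/2})$. Hence the $(x_0,x_0)$-entry of $w$ equals
$$\sum_hN(w,D^h)\psi(hx_0)+O(p^{-1/2}).$$

For each of the $O(1)$ other values of $x_0$, the sheaf $\cW_w$ is still perverse of weights $\le0$. Thus $t_{\cW_w}(x_0,t)=O(p^{-1/2})$, apart from $O(1)$ values of $t$ where it is $O(1)$. The constants are uniform because $\cW_w$ is constructible over $S$. So the corresponding diagonal entry is $O(\sqrt p)$.

Summing over $x_0\in\F_p$ removes the terms with $h\ne0$ and proves the theorem.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

A noncrossing pairing of the letters of \eqref{word} divides the positions $0,\ldots,n$ of the diagonal factors into regions. By \eqref{rule}, the number $N(w,1)$ counts the noncrossing pairings into adjoint pairs for which the $h_j$ in each region sum to zero. Theorem \ref{T3} therefore gives, for trigonometric polynomials $\omega_j$,
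\begin{equation}\label{wick}
\lim_{p\to\infty}\frac1p\tr(D_{\omega_0}\alpha_1D_{\omega_1}\cdots\alpha_nD_{\omega_n})=\sum_\pi\ \prod_{\text{regions }R}\ \int_0^1\prod_{j\in R}\omega_j(u)\,du.
\end{equation}
Here $\pi$ runs over all noncrossing pairings into adjoint pairs.

By Theorem \ref{T3}, each letter is bounded in every normalized Schatten norm of finite order. A Riemann integrable function can be approximated by trigonometric polynomials in every $L^q$ with $q<\infty$. H\"older's inequality for Schatten norms thus extends \eqref{wick} to all Riemann integrable $\omega_j$.

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
The right side of \eqref{wick} is the mixed moment of a free family of standard circular and semicircular elements which is free from the algebra of functions on $[0,1]$; see \cite[Theorem 14.4]{NS}. This proves the theorem.

A nonconstant self-adjoint polynomial in free semicircular elements has a compactly supported distribution without atoms \cite{SS}. Applying this to $Q^*Q$ for nonconstant $Q$ proves the corollary.
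\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C2}]
Passing to subsequences, we may assume that the endpoints of $I$ and $J$, divided by $p$, converge. Apply \eqref{wick} in case (b) to the indicator functions of the two limiting intervals. With $y=\lambda_1/\lambda_2$, this gives
$$\frac1{|I|}\tr\left(\frac{M_{I,J}M_{I,J}^*}{|J|}\right)^k\longrightarrow\sum_{j=1}^k\frac1k\binom kj\binom k{j-1}y^{j-1}.$$
These are the moments of the Marchenko--Pastur law, which has compact support. This proves (i).

That law has mass $\max(0,1-1/y)$ at $0$. Hence the rank of $M_{I,J}$ is at least $\min(|I|,|J|)-o(p)$. This bound is trivial if $\lambda_1\lambda_2=0$, so (ii) follows by compactness.

The first assertion of Corollary \ref{C2} is a case of (ii). For the second, let $\varrho$ be the Marchenko--Pastur law with ratio $1$, and let $M$ be the matrix in question. For every $\delta>0$, the convergence of moments gives
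$$\limsup_{p\to\infty}\frac1n\log\det\frac{MM^*}n\le\int\log(u+\delta)\,d\varrho(u).$$
As $\delta\to0$, the right side tends to $\int\log u\,d\varrho(u)=-1$.
\end{proof}

\end{document}
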